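\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of a bound on the fractional chromatic number of $K_\Delta$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Edwards and King proved that for $\Delta\geq 6$, the fractional chromatic number of a $K_\Delta$-free graph with maximum degree $\Delta$ is at most $\Delta-\epsilon(\Delta)$, for certain explicit constants $0<\epsilon(\Delta)\leq\frac15$. We give a short proof of the bound $\Delta-\frac15$ for every $\Delta\geq 6$. This implies their theorem, and improves the bound $\Delta-\frac18$ of Hu and Peng for $\Delta\in\{6,7,8\}$. The proof is an exchange argument for stable sets of maximum weight, and the only outside result it uses is linear programming duality.
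\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $\chi$, $\chi_f$ and $\omega$ for the chromatic number, fractional chromatic number and clique number, and we identify a set of vertices with the subgraph it induces.

By Brooks' Theorem, excluding $K_{\Delta+1}$ from a graph of maximum degree $\Delta\geq 3$ saves one colour over the greedy bound $\Delta+1$. Borodin and Kostochka \cite{bk} conjectured that for $\Delta\geq 9$, excluding $K_\Delta$ saves a second colour. Reed \cite{reed99} confirmed this for large $\Delta$, and proofs of the whole conjecture have just appeared in preprints of Wang \cite{wang} and of Rabern and Vlessis \cite{rv}.

For smaller $\Delta$ one cannot always save a second colour, but one can hope to save a fraction of it. The graphs $C_8^2$ and $C_5\boxtimes K_2$, which have $\chi_f=\Delta=4$ and $\chi_f=\Delta=5$ respectively, are exceptions \cite{abt}. For $\Delta\geq 4$, let $f(\Delta)$ be the infimum of $\Delta-\chi_f(G)$ over all other $K_\Delta$-free graphs $G$ of maximum degree at most $\Delta$. King, Lu, and Peng \cite{klp} showed that $f(\Delta)\geq\frac2{67}$. Edwards and King \cite{ek} then proved the following, in which $\tilde y(\Delta)$ and $\mu(\Delta)$ are explicit constants that we discuss in Section \ref{sec:compare}.

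\begin{theorem}[Edwards and King]\label{thm:ek}
If $G$ has maximum degree $\Delta\geq 6$ and $\omega(G)\leq\Delta-1$, then $\chi_f(G)\leq\Delta-\min\{\frac12,\tilde y(\Delta)\mu(\Delta)\}$.
\end{theorem}

Their proof separates the maximum cliques of a minimum counterexample by a long analysis of reducible configurations. It then colours the graph in two phases, using a theorem of Aharoni, Berger, and Ziv \cite{abz} and a weighted local form of the fractional version of Reed's conjecture. Later Hu and Peng \cite{hp} proved that $f(\Delta)\geq\frac18$ for $\Delta\geq4$, using a reduction to $\Delta=4$ from \cite{klp} and another long analysis of configurations. Theorem \ref{thm:ek} can therefore also be obtained by combining their result for $\Delta\leq 8$ with a proof of the Borodin--Kostochka conjecture for $\Delta\geq 9$. Table \ref{tab} compares the bounds.

\begin{table}[ht]
\begin{center}
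\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & \multicolumn{4}{|c|}{lower bounds on $f(\Delta)$} & upper bound\\
$\Delta$ & \cite{ek} & \cite{hp} & \cite{rv,wang} & this paper & (see \cite{ek})\\
\hline
6 & $0.0445$ & $1/8$ & & $\mathbf{1/5}$ & $1/2$\\
7 & $0.0899$ & $1/8$ & & $\mathbf{1/5}$ & $1/2$\\
8 & $0.1135$ & $1/8$ & & $\mathbf{1/5}$ & $1/2$\\
9 & $0.1307$ & $1/8$ & $1$ & $1/5$ & $1$\\
10 & $0.1423$ & $1/8$ & $1$ & $1/5$ & $1$\\
1000 & $0.1997$ & $1/8$ & $1$ & $1/5$ & $1$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds on $f(\Delta)$. Those that we believe to be new are in boldface.}
\label{tab}
\end{table}

In this paper we prove that $f(\Delta)\geq\frac15$ for all $\Delta\geq 6$ (Theorem \ref{thm:main}), and we deduce Theorem \ref{thm:ek} for every such $\Delta$. One argument covers all degrees. It needs no induction, no extension of partial colourings, no theorem on independent transversals, and no numerical computation.

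\section{Fractional colourings and weighted stable sets}

Let $G=(V,E)$ be a graph with at least one vertex. For $g:V\to\mathbb R$ and $X\subseteq V$ we write $g(X)=\sum_{v\in X}g(v)$. We denote the closed neighbourhood of $v$ by $\tilde N(v)$, and set $\tilde N(X)=\bigcup_{v\in X}\tilde N(v)$. A {\em common neighbour} of $X$ is a vertex adjacent to every vertex of $X$.

The {\em fractional chromatic number} of $G$ is the least $k>0$ for which some random stable set contains each vertex with probability at least $1/k$. This definition and linear programming duality give the following standard fact (see \cite{su}).

\begin{proposition}\label{prop:dual}
If $k=\chi_f(G)$, then there exist
\begin{enumerate}
\item[(i)] a random stable set $T$ with $\Pr(v\in T)\geq 1/k$ for every $v\in V$, and
\item[(ii)] a weighting $w:V\to[0,\infty)$ with $w(V)=k$ and $w(I)\leq1$ for every stable set $I$.
\end{enumerate}
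\end{proposition}

We also record a folklore observation about small graphs.

\begin{lemma}\label{lem:small}
For $m\geq1$, every $K_{m+1}$-free graph on at most $m+2$ vertices is $m$-colourable.
\end{lemma}

\begin{proof}
Add isolated vertices until there are exactly $m+2$ vertices. No vertex meets all edges of the complement, since deleting it would leave $K_{m+1}$. So the complement contains two disjoint edges or a triangle, and either one saves two colours.
\end{proof}

\subsection{The bounds of Fajtlowicz and Reed}

Our starting point is the result of Fajtlowicz \cite{faj78,faj84} that an $n$-vertex graph has a stable set of size at least $2n/(\Delta+\omega+1)$. To prove it, one classifies the vertices by their number of neighbours in a maximum stable set $S$, and observes that those whose only neighbour in $S$ is a given vertex form a clique. Reed (\cite{mr}, \S21.3) applied the same exchange to a random maximum stable set to prove that $\chi_f\leq\frac12(\Delta+\omega+1)$, the result on which \cite{ek} builds.

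When $\omega=\Delta-1$, Reed's bound is exactly $\Delta$. To go below it we carry out Fajtlowicz's count with the weights of Proposition \ref{prop:dual}, and we also consider exchanges that remove two vertices of $S$.

\section{The general approach}\label{sec:approach}

Fix $\Delta\geq6$. We suppose, with the aim of reaching a contradiction, that $G=(V,E)$ is a $K_\Delta$-free graph of maximum degree at most $\Delta$ with
$$k=\chi_f(G)>\Delta-\tfrac15.$$
Take $T$ and $w$ as in Proposition \ref{prop:dual}. Deleting the vertices of weight zero from $G$ and from $T$ preserves (i), (ii) and our hypotheses, so we assume that $w$ is positive. Lemmas \ref{lem:key}--\ref{lem:swap} refer to this setting.

Call a stable set {\em heavy} if it has weight $1$. If $S$ is heavy and $I$ is stable, then $(S\setminus\tilde N(I))\cup I$ is stable, and so
\begin{equation}\label{eq:exchange}
w(I)\leq w(S\cap\tilde N(I)).
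\end{equation}
In particular, a heavy set meets every closed neighbourhood.

Given a heavy set $S$, let $V_i$ be the set of vertices outside $S$ with exactly $i$ neighbours in $S$. The sets $V_1,V_2,\ldots$ partition $V\setminus S$, and the sets $P_u=N(u)\cap V_1$, for $u\in S$, partition $V_1$. By (\ref{eq:exchange}), each stable subset of $P_u$ has weight at most $w(u)$. Therefore
\begin{equation}\label{eq:private}
w(X)\leq\chi(X)\,w(u)\qquad\text{for every }X\subseteq P_u.
\end{equation}
We define the {\em slack} $s(u)$ and the {\em contribution} $c(u)$ of $u\in S$ by
$$s(u)=(\Delta-2)w(u)-w(P_u)\qquad\text{and}\qquad c(u)=\min\{s(u),w(u)\}.$$
The set $P_u$ has at most $\Delta$ vertices and is $K_{\Delta-1}$-free, so it is $(\Delta-2)$-colourable by Lemma \ref{lem:small}. Hence $s(u)$ and $c(u)$ are nonnegative.

The proof has three steps:
\begin{enumerate}
\item Average over $T$ to find a heavy set $S$ with $\sum_i i\,w(V_i)\leq\Delta$.
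\item Show that the weight of each vertex of $V_2$ is covered by the contributions of its two neighbours in $S$.
\item Show that no vertex of $S$ contributes more than three times its slack in total, and add up.
\end{enumerate}
The second step is the following lemma, which we prove in Section \ref{sec:exchange}.

\begin{lemma}\label{lem:key}
Let $S$ be a heavy set, and let $z\in V_2$ have neighbours $u$ and $u'$ in $S$. Then $w(z)\leq c(u)+c(u')$.
\end{lemma}

\section{Averaging over heavy sets}

The random set $T$ enters the proof only through the next lemma, which is a form of complementary slackness.

\begin{lemma}\label{lem:average}
For every $g:V\to\mathbb R$ there is a heavy set $H$ with $g(H)\leq g(V)/k$.
\end{lemma}

\begin{proof}
We have
$$1\geq E(w(T))=\sum_{v\in V}w(v)\Pr(v\in T)\geq w(V)/k=1,$$
so equality holds throughout. Thus $T$ is heavy with probability $1$, and since $w$ is positive, $\Pr(v\in T)=1/k$ for every $v$. Hence $E(g(T))=g(V)/k$, and the lemma follows.
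\end{proof}

The following consequence takes the place of the structural reductions in \cite{ek}.

\begin{lemma}\label{lem:common}
A stable set $I$ of size $m\in\{2,3\}$ has at most $m$ common neighbours of weight less than $w(I)$.
\end{lemma}

\begin{proof}
Suppose $X$ is a set of $m+1$ such common neighbours. Set $g(v)=|\tilde N(v)\cap I|$ for $v\notin X$, and $g(v)=|\tilde N(v)\cap I|-1=m-1$ for $v\in X$. Then $g$ is positive on $\tilde N(I)$ and zero elsewhere, and
$$g(V)\leq m(\Delta+1)-(m+1)=m\Delta-1<mk.$$
Since $g$ is integer-valued, Lemma \ref{lem:average} gives a heavy set $H$ with $g(H)\leq m-1$. As $H$ meets every closed neighbourhood,
$$g(H)=\sum_{v\in I}|H\cap\tilde N(v)|-|H\cap X|\geq m-|H\cap X|.$$
So $H$ contains a vertex $x\in X$. This vertex already has $g(x)=m-1$, and therefore $H\cap\tilde N(I)=\{x\}$. Now (\ref{eq:exchange}) gives $w(I)\leq w(x)$, a contradiction.
\end{proof}

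\section{Proving the main result}

\begin{theorem}\label{thm:main}
For $\Delta\geq6$, every $K_\Delta$-free graph $G$ of maximum degree at most $\Delta$ satisfies $\chi_f(G)\leq\Delta-\frac15$.
\end{theorem}

\begin{proof}
Suppose not, and take $G$, $k$ and $w$ as in Section \ref{sec:approach}. The function $g(v)=w(N(v))$ has $g(V)=\sum_v d(v)w(v)\leq\Delta k$. By Lemma \ref{lem:average} there is a heavy set $S$ with
\begin{equation}\label{eq:degree}
\sum_{i\geq1}i\,w(V_i)=g(S)\leq\Delta.
\end{equation}

For $u\in S$, let $r(u)$ be the number of neighbours of $u$ in $V_2$. We claim that $r(u)c(u)\leq3s(u)$. This is clear if $r(u)\leq3$. Otherwise, since $|P_u|\leq\Delta-r(u)$, inequality (\ref{eq:private}) gives
$$3s(u)\geq3(r(u)-2)w(u)\geq r(u)w(u)\geq r(u)c(u),$$
as claimed. Summing Lemma \ref{lem:key} over $V_2$, we obtain
\begin{equation}\label{eq:charge}
w(V_2)\leq\sum_{u\in S}r(u)c(u)\leq3\sum_{u\in S}s(u)=3(\Delta-2)-3w(V_1).
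\end{equation}
Finally $\sum_{i\geq1}w(V_i)=k-1$, so (\ref{eq:degree}) and (\ref{eq:charge}) yield
$$5(k-1)-2\Delta\leq\sum_{i\geq1}(5-2i)\,w(V_i)\leq3w(V_1)+w(V_2)\leq3(\Delta-2).$$
Thus $k\leq\Delta-\frac15$, a contradiction.
\end{proof}

\subsection{Recovering the bound of Edwards and King}\label{sec:compare}

To deduce Theorem \ref{thm:ek} it suffices to check that $\tilde y(\Delta)\mu(\Delta)\leq\frac15$ for every $\Delta\geq6$, which Edwards and King observed for the values they computed. We suppress $\Delta$ from the notation. In \cite[\S4.3 and \S5.1]{ek}, $\mu$ is defined as $\mu_\Delta$, where
$$\mu_j=\min_{0\leq d\leq j}\ \frac{\sum_{i=0}^3\Pr\left(\mathrm{Bin}(d,\tfrac4{\Delta-1})\leq i\right)}{4(\Delta-d+1)},$$
and $\tilde y$ is defined as the minimum of a list of numbers. One of these, $\tilde y_{\Delta-2}$, is the largest $y$ for which
$$(1+\mu)y\leq\tfrac12+\tfrac12\bigl(1+(\Delta-2)\mu_3\bigr)y.$$
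Taking $d=0$ shows that $0\leq\mu\leq\mu_3\leq\frac1{\Delta+1}$. Hence $1-(\Delta-2)\mu_3\geq\frac3{\Delta+1}\geq3\mu$, and
$$\tilde y\mu\leq\frac{\mu}{2\mu+1-(\Delta-2)\mu_3}\leq\frac15.$$

\section{The exchange argument}\label{sec:exchange}

It remains to prove Lemma \ref{lem:key}. Fix a heavy set $S$ and a vertex $z\in V_2$. The idea is to put $z$ into $S$, replacing each of its two neighbours $x\in S$ by at most one vertex of $P_x$, at a loss of at most $c(x)$. The next lemma supplies the replacements. As in work on hitting maximum cliques (see \cite{king11}), we look for them in the intersection of a family of maximum cliques.

\begin{lemma}\label{lem:swap}
Let $u\in S$ be a neighbour of $z$ with $s(u)<\min\{w(u),w(z)\}$. Then there is a nonempty set $A_u\subseteq P_u\setminus N(z)$, each of whose vertices has weight at least $w(u)-s(u)$ and has fewer than $|A_u|$ neighbours outside $P_u\cup\{u\}$.
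\end{lemma}

\begin{proof}
Let $Q=P_u\cup\{u\}$. Every vertex of $Q$ has weight at most $w(u)$, and $|Q|\leq\Delta$ because $z\in N(u)\setminus Q$. Since $G$ is $K_\Delta$-free, every $(\Delta-1)$-clique of $Q$ contains $u$.

Suppose that $R\subseteq P_u$ meets every $(\Delta-1)$-clique of $Q$. Then $P_u\setminus R$ is $K_{\Delta-2}$-free and has at most $\Delta-1$ vertices, so it is $(\Delta-3)$-colourable by Lemma \ref{lem:small}. By (\ref{eq:private}), $w(R)\geq w(P_u)-(\Delta-3)w(u)$. That is,
\begin{equation}\label{eq:hit}
w(R)\geq w(u)-s(u),\qquad\text{and hence}\qquad w(R\cup\{z\})>w(u).
\end{equation}
As $w(u)-s(u)>0$, the set $R$ cannot be empty. So $Q$ contains a $(\Delta-1)$-clique. Let $F$ be the intersection of all such cliques. Since $|Q|\leq\Delta$, there are two possibilities:
\begin{enumerate}
\item[(a)] There is just one such clique. Then $|F|=\Delta-1\geq5$, and each vertex of $F$ has at most two neighbours outside $Q$.
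\item[(b)] $Q$ is $K_\Delta$ minus an edge $ab$, and $F=Q\setminus\{a,b\}$. Then $|F|=\Delta-2\geq4$, and each vertex of $F$ has at most one neighbour outside $Q$.
\end{enumerate}

Set $A_u=F\setminus N(z)$, noting that $u\notin A_u$. Suppose that $A_u$ is empty. Since $G$ is $K_\Delta$-free, we must be in case (b), with $\{a,b,z\}$ stable. This set has weight greater than $w(u)$, by (\ref{eq:hit}) with $R=\{a,b\}$. It has at least four common neighbours in $F$, contradicting Lemma \ref{lem:common}.

So $A_u$ is nonempty. For any $q\in A_u$, (\ref{eq:hit}) with $R=\{q\}$ shows that $w(q)\geq w(u)-s(u)$ and that the stable set $\{q,z\}$ has weight greater than $w(u)$. Each vertex of $F\cap N(z)$ is a common neighbour of $\{q,z\}$, so $|F\cap N(z)|\leq2$ by Lemma \ref{lem:common}. Thus $|A_u|\geq3$ in case (a) and $|A_u|\geq2$ in case (b), as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
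Suppose that $w(z)>c(u)+c(u')$. For each $x\in\{u,u'\}$ we choose a set $I_x\subseteq P_x\setminus N(z)$ with $w(I_x)\geq w(x)-c(x)$. If $c(x)=w(x)$, let $I_x$ be empty. Otherwise $s(x)=c(x)<\min\{w(x),w(z)\}$, and we let $I_x$ consist of one vertex of the set $A_x$ given by Lemma \ref{lem:swap}.

If we have to choose a vertex from both $A_u$ and $A_{u'}$, we can choose them nonadjacent. Indeed, by symmetry assume $|A_u|\leq|A_{u'}|$. Since $A_{u'}$ is disjoint from $P_u\cup\{u\}$, any vertex of $A_u$ has fewer than $|A_{u'}|$ neighbours in $A_{u'}$.

Now $I=I_u\cup I_{u'}\cup\{z\}$ is stable, $S\cap\tilde N(I)=\{u,u'\}$, and
$$w(I)\geq w(u)-c(u)+w(u')-c(u')+w(z)>w(u)+w(u').$$
This contradicts (\ref{eq:exchange}).
\end{proof}

\section{Future directions}

The hypothesis $\Delta\geq6$ is needed for the lower bounds on $|F|$ in the proof of Lemma \ref{lem:swap}. For $\Delta=5$ the graph $C_5\boxtimes K_2$ shows what goes wrong: there $A_u$ and $A_{u'}$ have two vertices each, with all four edges between them. It would be interesting to know whether the method gives $f(4),f(5)\geq\frac15$ once the two exceptional graphs are set aside.

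Edwards and King \cite{ek} conjectured that $f(6)=f(7)=f(8)=\frac12$, and to our knowledge this is still open. Our estimate $r(u)c(u)\leq3s(u)$ is tight when $u$ has three neighbours in $V_2$ and slack exactly $w(u)$. Exchanges that insert several of these neighbours at once are a natural place to look for a better constant.

\end{document}
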